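\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}

\begin{document}

\title{On the number of odd secants to a set of $q+2$ points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ball and Csajb\'ok that any $q+2$ points of $\mathrm{PG}(2,q)$, $q$ odd, have at least $2q-c$ odd secants. The proof gives $c=6$ and, combined with a known special case, the sharp bound $2q-2$ conjectured by Balister, Bollob\'as, F\"uredi and Thompson.
\end{abstract}

\section{Introduction}

Let $S$ be a set of points of $\mathrm{PG}(2,q)$, the projective plane over the finite field ${\mathbb F}_q$. A line containing exactly $i$ points of $S$ is an {\em $i$-secant}. It is a {\em tangent} if $i=1$, a {\em bi-secant} if $i=2$ and an {\em odd secant} if $i$ is odd. We write $o(S)$ for the number of odd secants.

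Suppose that $q$ is odd and $|S|=q+2$. In \cite{BBFT}, P.~Balister, B.~Bollob\'as, Z.~F\"uredi and J.~Thompson showed that $o(S)\geqslant \frac32(q+1)$ for $q\geqslant 7$. Their Conjecture 11 states that the minimum of $o(S)$ is $2q-2$, the value obtained by adding an external point to a conic. B.~Csajb\'ok \cite[Theorem 6.17]{Csajbok} raised the lower bound to $\frac15(8q+12)$ for $q>13$, and S.~Ball and B.~Csajb\'ok \cite{BC} proved that $o(S)\geqslant 2q-c$ for an unspecified constant $c$. We give a simpler proof of their theorem, in the following explicit form.

\begin{theorem}\label{main}
If $q$ is odd and $S$ is a set of $q+2$ points of $\mathrm{PG}(2,q)$, then $o(S)\geqslant 2q-6$. If, moreover, every point of $S$ is on a tangent, then $o(S)\geqslant 2q-2$.
\end{theorem}

A point of $S$ on no tangent is called an {\em internal nucleus}. A.~Bichara and G.~Korchm\'aros \cite{BK} showed that there are at most two. For sets with an internal nucleus, the bound $2q-2$ is known from the work of A.~Blokhuis and F.~Mazzocca \cite{BM} on the Kakeya problem; we recall the argument in Section~\ref{nucleus}. Theorem~\ref{main} therefore also settles the conjecture.

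\begin{theorem}\label{sharp}
If $q$ is odd and $S$ is a set of $q+2$ points of $\mathrm{PG}(2,q)$, then $o(S)\geqslant 2q-2$.
\end{theorem}

As in \cite{BC}, which contains the only earlier proof of the bound $2q-c$ known to us, we apply B.~Segre's lemma of tangents \cite{Segre1} to the points lying on exactly one tangent. There, these points are placed on a family of sextic curves. An analysis of the common factor of the sextics, degree by degree, puts almost all of the points on a conic, and a weighted count in several cases follows. We need none of these steps. Instead, we solve $28$ linear equations in $30$ unknowns to obtain a single rational function on the dual plane. Its numerator has degree at most three and four singular points, so it has a repeated linear factor. This makes the relevant $3$-secants concurrent, and the count takes a few lines.

Several ingredients are borrowed. The scaled, coordinate-free form of the lemma of tangents comes from \cite{Ball,BL}. Squaring to remove a sign and then interpolating in the dual plane is Segre's method for arcs \cite{Segre2}, which we apply to a quotient of two forms. A common point of the $3$-secants appears in \cite{BM}, and in \cite[Lemma 18]{BC} for points already known to lie on a conic. The new step, Lemmas~\ref{interpolate} and~\ref{concurrent}, is to obtain this point directly.

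\section{Points on a unique tangent.}

Throughout, $q$ is odd and $S$ is a set of $q+2$ points of $\mathrm{PG}(2,q)$. Each point of $S$ is represented by a fixed vector of ${\mathbb F}_q^3$.

Let $t(x)$ be the number of tangents through $x\in S$. The $q+1$ lines through $x$ partition the $q+1$ points of $S\setminus\{x\}$, so
\begin{equation}\label{tangents}
t(x)=\sum (|\ell\cap S|-2),
\end{equation}
where $\ell$ runs over the lines through $x$ with $|\ell\cap S|\geqslant 3$. Let $S_i$ be the set of $x\in S$ with $t(x)=i$. A point of $S_0$ lies only on bi-secants. A point $x\in S_1$ lies on one tangent, $q-1$ bi-secants and one $3$-secant, which we call $\ell_x$.

We begin with a form of the lemma of tangents.

\begin{lemma}\label{segre}
Let $x\in S$ and let $P$ be a set of $q+1$ vectors representing points other than $x$, one on each line through $x$. Then
$$
\prod_{p\in P\setminus\{y\}}\det(x,y,p)
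$$
takes the same non-zero value for all $y\in P$.
\end{lemma}

\begin{proof}
No factor is zero. Let $y,z\in P$ be distinct. The ratio $\det(x,y,p)/\det(x,z,p)$ is a coordinate for the line $xp$ in the pencil through $x$. As $p$ runs over $P\setminus\{y,z\}$, it takes each non-zero value of ${\mathbb F}_q$ once, and these values have product $-1$. The remaining factors have ratio $\det(x,y,z)/\det(x,z,y)=-1$.
\end{proof}

For distinct $x,y\in S$, let
$$
\pi(x,y)=\prod_{s\in S\setminus\{x,y\}}\det(x,y,s).
$$
This is non-zero precisely when $xy$ is a bi-secant. There are $q$ factors, so
$$
\pi(y,x)=-\pi(x,y).
$$

The next lemma is the result of \cite{BK} mentioned above.

\begin{lemma}\label{nuclei}
$|S_0|\leqslant 2$.
\end{lemma}

\begin{proof}
For $x\in S_0$, Lemma~\ref{segre} with $P=S\setminus\{x\}$ shows that $\pi(x,y)=c_x\neq 0$ does not depend on $y$. Three points $x,y,z\in S_0$ would give $c_x=-c_y=c_z=-c_x$.
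\end{proof}

For each $x\in S_1$, let $u_x$ be either of the other two points of $S$ on $\ell_x$, and let $a_x$ be a vector representing a point other than $x$ on the tangent at $x$. Then $\{x,u_x,a_x\}$ is a basis. By Lemma~\ref{segre} with $P=(S\setminus\{x,u_x\})\cup\{a_x\}$, we can scale $a_x$ so that
\begin{equation}\label{scaled}
\det(x,y,a_x)\prod_{s\in S\setminus\{x,y,u_x\}}\det(x,y,s)=1
\qquad\text{for all } y\in S\setminus\{x,u_x\}.
\end{equation}
It follows that
\begin{equation}\label{ratio}
\pi(x,y)=\frac{\det(x,y,u_x)}{\det(x,y,a_x)}
\qquad\text{for all } y\in S\setminus\{x\},
\end{equation}
both sides being zero when $y=u_x$.

Let $n=|S_1|$ and let $k$ be the number of distinct lines $\ell_x$, $x\in S_1$. These lines partition $S_1$. Call one of them {\em rich} if it contains at least two points of $S_1$. A rich line contributes at most two to $n-k$ and the others contribute nothing. Hence, if $n\geqslant k+7$, then there are at least four rich lines and $n\geqslant 11$.

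We now pass to the dual plane. Identify a vector $v$ with the linear form $v_1X_1+v_2X_2+v_3X_3$, and a line $\ell$ with a vector of line coordinates, so that $v$ is on $\ell$ if and only if $v(\ell)=0$. The line joining $x$ and $y$ is $\ell=x\times y$, for which $v(\ell)=\det(x,y,v)$. A form of degree $r$ which vanishes at $r+1$ lines through $x$ is divisible by $x$, since its restriction to $x=0$ is a binary form with more than $r$ zeros.

\begin{lemma}\label{interpolate}
If $n\geqslant k+7$, then there are coprime forms $A,B\in{\mathbb F}_q[X_1,X_2,X_3]$, of the same degree $d\leqslant 3$, such that $x$ divides $a_x^2A-u_x^2B$ for all $x\in S_1$.
\end{lemma}

\begin{proof}
For forms $A,B$ of any common degree $d$, put $E_x=a_x^2A-u_x^2B$, and say that $(A,B)$ {\em fits} $x$ if $x$ divides $E_x$. If $x,y\in S_1$ are distinct and $\ell=x\times y$, then \eqref{ratio} and $\pi(x,y)^2=\pi(y,x)^2$ give
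\begin{equation}\label{glue}
\frac{E_x(\ell)}{a_x(\ell)^2}=A(\ell)-\pi(x,y)^2B(\ell)=\frac{E_y(\ell)}{a_y(\ell)^2}.
\end{equation}
Consequently, {\em a pair which fits $d+4$ points of $S_1$ fits every point of $S_1$.} Indeed, any other $y\in S_1$ is joined to these points by at least $d+3$ distinct lines, since only $\ell_y$ can contain two of them. By \eqref{glue}, $E_y$ vanishes at these lines, and it has degree $d+2$.

Let $K$ consist of two points of $S_1$ from each of four rich lines. No three points of $K$ are collinear, since a line through $x\in K$ containing three points of $S$ must be $\ell_x$. Take $d=4$ and impose the condition
$$
A(x\times y)=\pi(x,y)^2B(x\times y)
$$
for each of the $28$ pairs $\{x,y\}\subset K$. These are homogeneous linear equations in the $30$ coefficients of $A$ and $B$, so they have two linearly independent solutions $(A,B)$ and $(A',B')$. For either solution and each $x\in K$, the form $E_x$ has degree six and, by \eqref{glue}, vanishes at seven lines through $x$. Thus both solutions fit the eight points of $K$, and hence all points of $S_1$.

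Every $x\in S_1$ now divides
$$
B'(a_x^2A-u_x^2B)-B(a_x^2A'-u_x^2B')=a_x^2(AB'-A'B),
$$
and so divides $AB'-A'B$. This form has degree $8<n$, so $AB'=A'B$. If $A$ and $B$ were coprime, $(A',B')$ would be a scalar multiple of $(A,B)$. Therefore $D=\gcd(A,B)$ has degree $4-d$ for some $d\leqslant 3$. The coprime pair $(A/D,B/D)$ has degree $d$ and fits every $x\in S_1$ not dividing $D$. There are at least $n-(4-d)\geqslant d+4$ such points, so it fits all points of $S_1$.
\end{proof}

\begin{lemma}\label{concurrent}
If $n\geqslant k+7$, then the lines $\ell_x$, $x\in S_1$, have a common point $m$.
\end{lemma}

\begin{proof}
Take $A$ and $B$ from Lemma~\ref{interpolate} and let $x\in S_1$. Modulo $x$, they are polynomials in the independent variables $u_x$ and $a_x$, and $a_x^2A\equiv u_x^2B$. Hence $u_x^2$ divides $A$ modulo $x$. Also $A\not\equiv 0$ modulo $x$, since otherwise $x$ would divide both $A$ and $B$.

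Thus, in the dual plane, the restriction of $A$ to the line $x=0$ has a multiple zero at the point $\ell_x$. If $\ell_x$ is rich, this happens along two distinct lines, so $\ell_x$ is a singular point of the curve $A=0$. We have found four singular points.

Since $\deg A\leqslant 3$, the line joining any two of them is a component of the curve. Four points which are not all collinear span at least four lines, so our four points lie on one line $m=0$, and $A=mQ$. As they are singular, $Q$ vanishes at all four, so $m$ divides $Q$. Hence $A=m^2C$, where $\deg C\leqslant 1$.

Modulo any $x\in S_1$, the form $m^2C$ is non-zero and divisible by $u_x^2$, so $u_x$ divides $m$. In other words, the vector $m$ is a linear combination of $x$ and $u_x$, so the point $m$ is on $\ell_x$.
\end{proof}

\begin{lemma}\label{inS}
If $n\geqslant k+7$, then the point $m$ belongs to $S$.
\end{lemma}

\begin{proof}
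Let $u,v,w$ be the points of $S$ on a rich line, with $v,w\in S_1$. The point $m$ does not depend on the choice of the points $u_x$, so we may take $u_v=u_w=u$.

For $x\in S_1$, define $\mu_x\in{\mathbb F}_q$ by $m-\mu_xu_x\in\langle x\rangle$, and let $f_x$ be the linear function $f_x(Y)=\mu_x\det(x,Y,a_x)$. If $x,y\in S_1$ and $\ell_x\neq\ell_y$, then $xy$ is a bi-secant and \eqref{ratio} gives
$$
f_x(y)=\frac{\det(x,y,m)}{\pi(x,y)}=\frac{\det(y,x,m)}{\pi(y,x)}=f_y(x).
$$
We extend this symmetry to $v$ and $w$ by linearity. Choose $e_1,e_2,e_3\in S_1$, one on each of three other rich lines. They are pairwise joined by bi-secants, so they form a basis. Writing $v=\sum\alpha_ie_i$ and $w=\sum\beta_je_j$, we have
$$
f_v(w)=\sum_j\beta_jf_v(e_j)=\sum_j\beta_jf_{e_j}(v)=\sum_{i,j}\alpha_i\beta_jf_{e_j}(e_i).
$$
Since $f_{e_j}(e_i)=f_{e_i}(e_j)$, the same calculation for $f_w(v)$ gives the same value. Hence
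$$
\mu_v\det(v,w,a_v)=\mu_w\det(w,v,a_w).
$$
The product in \eqref{scaled} has $q-1$ factors, an even number, so it is the same for $(x,y)=(v,w)$ as for $(x,y)=(w,v)$. Thus $\det(v,w,a_v)=\det(w,v,a_w)\neq 0$, and $\mu_v=\mu_w$. Now $m-\mu_vu\in\langle v\rangle\cap\langle w\rangle=\{0\}$, so $m$ is the point $u$.
\end{proof}

\begin{proof} (of Theorem~\ref{main})
Let $h=q+2-|S_0|-n$ be the number of points of $S$ on at least two tangents. Counting only the tangents and the lines $\ell_x$, we have
$$
o(S)\geqslant k+\sum_{x\in S}t(x).
$$

If $n\leqslant k+6$, then
$$
o(S)\geqslant k+n+2h\geqslant 2(n+h)-6=2q-2-2|S_0|.
$$

If $n\geqslant k+7$, then by Lemmas~\ref{concurrent} and~\ref{inS} the $k$ lines $\ell_x$ pass through a point $m\in S$. By \eqref{tangents}, $t(m)\geqslant k\geqslant 4$. In particular $m\notin S_1$, so $n\leqslant 2k$ and
$$
o(S)\geqslant k+n+2(h-1)+k\geqslant 2(n+h)-2=2q+2-2|S_0|.
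$$

In both cases $o(S)\geqslant 2q-2-2|S_0|$. This is $2q-2$ if $S_0$ is empty, and it is always at least $2q-6$, by Lemma~\ref{nuclei}.
\end{proof}

\section{Sets with an internal nucleus.}\label{nucleus}

To deduce Theorem~\ref{sharp} we use the theorem of R.~E.~Jamison \cite{Jamison} and of A.~E.~Brouwer and A.~Schrijver \cite{BS}: a set of points meeting every line of the affine plane $\mathrm{AG}(2,q)$ has size at least $2q-1$. Dually, a set of lines of $\mathrm{PG}(2,q)$ covering all the points except exactly one has size at least $2q-1$. The following argument is from \cite{BM}; see also \cite[Lemma 10]{BBFT}.

\begin{proof} (of Theorem~\ref{sharp})
By Theorem~\ref{main}, we may assume that there is a point $x\in S_0$. Since $|S|$ is odd, each point outside $S$ is on an odd secant, and each point of $S\setminus S_0$ is on a tangent. Hence the odd secants cover exactly the points outside $S_0$. By Lemma~\ref{nuclei}, adding at most one line gives a set of lines covering exactly the points other than $x$. Therefore $o(S)+1\geqslant 2q-1$.
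\end{proof}

\begin{thebibliography}{99}

\bibitem{BBFT} P. Balister, B. Bollob\'as, Z. F\"uredi and J. Thompson, Minimal symmetric differences of lines in projective planes, {\em J. Combin. Des.} {\bf 22} (2014) 435--451.

\bibitem{Ball} S. Ball, On sets of vectors of a finite vector space in which every subset of basis size is a basis, {\em J. Eur. Math. Soc.} {\bf 14} (2012) 733--748.

\bibitem{BC} S. Ball and B. Csajb\'ok, On sets of points with few odd secants, {\em Combin. Probab. Comput.} {\bf 29} (2020) 31--43. Numbering as in arXiv:1711.10876, November 2017.

\bibitem{BL} S. Ball and M. Lavrauw, Planar arcs, {\em J. Combin. Theory Ser. A} {\bf 160} (2018) 261--287.

\bibitem{BK} A. Bichara and G. Korchm\'aros, Note on $(q+2)$-sets in a Galois plane of order $q$, {\em Ann. Discrete Math.} {\bf 14} (1982) 117--121.

\bibitem{BM} A. Blokhuis and F. Mazzocca, The finite field Kakeya problem, in {\em Building Bridges}, Bolyai Soc. Math. Stud. {\bf 19}, Springer, 2008, 205--218.

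\bibitem{BS} A. E. Brouwer and A. Schrijver, The blocking number of an affine space, {\em J. Combin. Theory Ser. A} {\bf 24} (1978) 251--253.

\bibitem{Csajbok} B. Csajb\'ok, On bisecants of R\'edei type blocking sets and applications, {\em Combinatorica} {\bf 38} (2018) 143--166.

\bibitem{Jamison} R. E. Jamison, Covering finite fields with cosets of subspaces, {\em J. Combin. Theory Ser. A} {\bf 22} (1977) 253--266.

\bibitem{Segre1} B. Segre, Ovals in a finite projective plane, {\em Canad. J. Math.} {\bf 7} (1955) 414--416.

\bibitem{Segre2} B. Segre, Introduction to Galois geometries, {\em Atti Accad. Naz. Lincei Mem.} (8) {\bf 8} (1967) 133--236.

\end{thebibliography}

\end{document}
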